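\documentclass{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\muN}{\mu^{N,\eps}}
\newcommand{\tmuN}{\tilde\mu^{N,\eps}}
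\newcommand{\JN}{J^{N,\eps}}

\title{Large deviations for mean-field particles with vanishing noise:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Orrieri's large deviations principle for the empirical measure and the stochastic current of $N$ interacting diffusions in $\R^d$, when $N$ diverges and the noise is switched off at an arbitrary relative rate. The upper bound is obtained directly on closed sets, by integrating the exponential martingales against a Gaussian weight. For the lower bound the system is compared with independent Brownian motions around deterministic paths. Both bounds hold in the norm topology for the current, and for any continuous interaction of linear growth.
\end{abstract}

\tableofcontents

\section{Introduction}

A large system of weakly interacting particles, subject to a small noise, is described with high probability by a Vlasov equation. A large deviations principle (LDP) measures the cost of any other macroscopic evolution. Out of equilibrium it is natural to record the current together with the density, and the cost is then an explicit quadratic functional.

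The model we deal with is
\begin{equation}\label{eq:sde}
\mathrm{d}x_i(t)=F\big(x_i(t),\muN_t\big)\d t+\sqrt\eps\d B_i(t),\qquad x_i(0)=x^N_{0,i},\qquad i=1,\dots,N,
\end{equation}
on a time interval $[0,T]$, where the $B_i$ are independent Brownian motions in $\R^d$. The observables are the empirical measure and the Stratonovich current
\begin{equation}\label{eq:obs}
\muN_t=\frac1N\sum_{i=1}^N\delta_{x_i(t)},\qquad
\JN(\eta)=\frac1N\sum_{i=1}^N\int_0^T\eta(t,x_i(t))\circ\mathrm{d}x_i(t).
\end{equation}

\smallskip
Each of the two limits is classical when taken alone: see \cite{FW} for $\eps\downarrow0$ and \cite{DG,BDF} for $N\uparrow\infty$. The joint limit was settled by Orrieri \cite{Orr}. He showed that $(\muN,\JN)$ is found near $(\mu,J)$ with probability of order $\exp(-\frac N\eps I(\mu,J))$, where
\[
I(\mu,J)=\frac12\int_0^T\!\!\int_{\R^d}|h|^2\d\mu_t\d t\qquad\text{if}\quad \partial_t\mu+\dive J=0,\quad J=\big(F(\cdot,\mu_t)+h\big)\mu_t .
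\]
His upper bound is first proved on compact sets by a minimax lemma. It is then extended through exponential tightness, using a criterion of Jakubowski type, Bernstein inequalities and a Fourier expansion of the current. His lower bound combines the entropy criterion of \cite{Mar} with the $\Gamma$-convergence theorem for mean-field control problems of \cite{FLOS} and with stability estimates for a controlled system.

A second proof, by stochastic control and weak convergence, is due to Budhiraja and Conroy \cite{BC}. For Lipschitz coefficients they obtain the norm topology on currents in place of the weak one. They also treat more general noises and the empirical measure on paths, which we do not consider. Recently Pesce \cite{Pes} derived the LDP for the empirical measure alone, on the torus and with Lipschitz drift, from viscosity solutions of Hamilton--Jacobi equations on the space of measures.

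\smallskip
The proof given here rests on two observations.

The first concerns the upper bound. The rate functional is a supremum, over test fields $\eta$, of a concave quadratic expression. Subtract $\eps\|\eta\|^2$ from this expression, with a Sobolev norm, and call $S_\eps$ the new supremum. A Gaussian integral computes the maximum of a quadratic function exactly, up to a determinant, and this yields
\[
\E\exp\Big(\frac N\eps S_\eps(\muN,\JN)\Big)\le\exp\Big(C\Big(N+\frac1\eps\Big)\Big).
\]
The exponent on the right is $o(N/\eps)$ in the joint limit. This one inequality replaces both the minimax argument and the exponential tightness of the current. What is left is a deterministic compactness argument, which gives the goodness of $I$ as well.

The second concerns the lower bound. We remove the interaction altogether, and take as reference law that of $z_i+\sqrt\eps B_i$ for deterministic paths $z_i$ sampled from the target. There is then no controlled equation to solve, and no question of stability or uniqueness arises. For this reason the Lipschitz assumption of \cite{Orr,BC} can be dropped.

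The tools themselves are known. Averaging exponential martingales is the method of mixtures of Robbins and Siegmund \cite{RS}; its form with a determinant can be found in \cite{dlP,APS}. Pathwise estimates for additive noise go back to Tanaka, see \cite{CDFM}. Centring the noise on the target path is the usual device of \cite{FW}. The idea of drawing particle paths from a superposition measure, letting the control compensate for the interaction, is behind the recovery sequence of \cite{FLOS}. We use no result of \cite{Orr,BC,FLOS,Mar}, and the textbook proof of the superposition principle is included, so that the whole argument is in view.

\smallskip
Section~\ref{s:prel} fixes the notation and constructs the current. The hypotheses and the theorem are in Section~\ref{s:main}. Section~\ref{s:upper} contains the upper bound and the properties of $I$, and Section~\ref{s:lower} the lower bound. The superposition principle is proved in the Appendix.

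\section{Notation and preliminaries}\label{s:prel}

Let $Q=(0,T)\times\R^d$. The space $\PP_p$ of probability measures with finite $p$-th moment carries the Wasserstein distance $W_p$, and $\cC=C([0,T];\PP_1(\R^d))$ carries the uniform distance. For $\mu\in\cC$ we write $\tilde\mu$ for the measure $\mu_t(\mathrm{d}x)\d t$ on $Q$. For a path $w\colon[0,T]\to\R^d$ we set
\[
\|w\|_\infty=\sup_t|w_t|,\qquad |w|_{1/4}=\sup_{s\ne t}\frac{|w_t-w_s|}{|t-s|^{1/4}},\qquad \|w\|_V^2=|w_0|^2+\int_0^T|\dot w_t|^2\d t,
\]
the last being the norm of $V=H^1((0,T);\R^d)$. The letter $C$ stands for constants that do not depend on $N$ and $\eps$.

\subsection{Classical tools}

We use the following standard facts on Wasserstein spaces, see \cite{Vil}. Convergence in $W_p$ means weak convergence together with convergence of the $p$-th moments, which are then uniformly integrable. Hence a set with bounded second moments is relatively compact in $\PP_1(\R^d)$. Also, by the strong law of large numbers, the empirical measures of an i.i.d.\ sample from $\pi\in\PP_2(V)$ converge to $\pi$ in $W_2$ almost surely. Finally, between two empirical measures of $N$ points there is an optimal plan induced by a permutation.

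\begin{theorem}[Superposition principle \cite{AGS,AC}]\label{t:sup}
Let $\mu\in\cC$ and let $v\in L^1(\tilde\mu;\R^d)$ be a Borel field with $\partial_t\mu+\dive(v\mu)=0$ in the sense of distributions on $Q$. There is a process $Y$ with absolutely continuous paths such that $Y_t$ has law $\mu_t$ for every $t$ and, almost surely, $\dot Y_t=v(t,Y_t)$ for a.e.\ $t$.
\end{theorem}

Two facts on Brownian motion $B$ are needed. Since $|B|_{1/4}$ is an a.s.\ finite seminorm of a Gaussian process, Fernique's theorem \cite{Fer} provides $c>0$ such that
\begin{equation}\label{eq:fernique}
\E\exp\big(c|B|_{1/4}^2\big)\le2 .
\end{equation}
Next, let $b\colon[0,T]\times\R^m\to\R^m$ be Borel, with $\int_0^T|b(t,w_t)|^2\d t<\infty$ for every continuous path $w$. By Girsanov's theorem, in the form of \cite[Thm.~7.7]{LS} and its vector version, the law of any solution on $[0,T]$ of $\mathrm{d}\xi=b(t,\xi)\d t+\mathrm{d}B$, $\xi_0=0$, is equivalent to the Wiener measure, with density
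\begin{equation}\label{eq:girsanov}
\exp\Big(\int_0^Tb(t,w_t)\cdot\mathrm{d}w_t-\frac12\int_0^T|b(t,w_t)|^2\d t\Big).
\end{equation}

\subsection{Stochastic currents}

Fix $s_1\in(\frac12,1)$ and $s_2>\frac d2+1$. Let $H$ be the closure of $\cD=C_c^\infty(Q;\R^d)$ in $H^{s_1}((0,T);H^{s_2}(\R^d;\R^d))$. It is a separable Hilbert space, with dual $H^*=H^{-s_1}((0,T);H^{-s_2}(\R^d;\R^d))$. Both norms are written $\|\cdot\|$. All we need to know about the norm is the Sobolev embedding: the elements of $H$ are continuous, of class $C^1$ in $x$, and
\begin{equation}\label{eq:sob}
|\eta(t,x)|+|D_x\eta(t,x)|\le C\|\eta\|\qquad\text{for all }(t,x).
\end{equation}
Choose an orthonormal basis $(e_k)$ of $H$ made of elements of $\cD$. Parseval's identity for the bounded functionals $\eta\mapsto\eta_j(t,x)$, $j=1,\dots,d$, gives
\begin{equation}\label{eq:trace}
\sum_k|e_k(t,x)|^2\le C\qquad\text{for all }(t,x).
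\end{equation}
We work in the Polish space $\cX=\cC\times H^*$, where $H^*$ has the norm topology. We denote by $\cE\subset\cX$ the closed set of solutions of the continuity equation,
\begin{equation}\label{eq:ce}
\int_Q\partial_t\phi\d\tilde\mu+J(\nabla\phi)=0\qquad\text{for all }\phi\in C_c^\infty(Q).
\end{equation}
The pathwise realization of stochastic currents is due to \cite{FGGT}. In our setting it follows at once from \eqref{eq:trace}.

\begin{lemma}\label{l:current}
Let $\mathrm{d}x_i=b_i\d t+\sqrt\eps\d B_i$, $i=1,\dots,N$, with $b_i$ progressively measurable and a.s.\ integrable in time. Then the pair \eqref{eq:obs} has a version with values in $\cE$, and
\begin{equation}\label{eq:dec}
\JN(\eta)=\frac1N\sum_{i=1}^N\int_0^T\eta(t,x_i)\cdot b_i\d t+M(\eta)+R(\eta),\qquad \E\|M\|^2\le\frac{C\eps}N,\quad\|R\|\le C\eps .
\end{equation}
For $\eta\in\cD$, the variable $M(\eta)$ is the final value of a continuous martingale starting from $0$, with total quadratic variation $\frac\eps N\int_Q|\eta|^2\d\tmuN$.
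\end{lemma}

\begin{proof}
Passing to It\^o integrals we find the decomposition, with
\[
M(\eta)=\frac{\sqrt\eps}N\sum_{i=1}^N\int_0^T\eta(t,x_i)\cdot\mathrm{d}B_i,\qquad R(\eta)=\frac\eps2\int_Q\dive\eta\d\tmuN .
\]
By \eqref{eq:sob} the drift term and $R$ belong to $H^*$, and $\|R\|\le C\eps$. By \eqref{eq:trace} we have $\E\sum_kM(e_k)^2\le C\eps/N$. Thus $\eta\mapsto\sum_kM(e_k)(e_k,\eta)_H$ is a random element of $H^*$, and It\^o's isometry shows that it agrees a.s.\ with $M(\eta)$ for each $\eta$. The Stratonovich chain rule for $\phi(t,x_i(t))$ gives \eqref{eq:ce} a.s.\ for each $\phi$. It remains to let $\phi$ range over a countable set which is dense for the norm $\sup|\partial_t\phi|+\|\nabla\phi\|$.
\end{proof}

\section{Setting and main result}\label{s:main}

The initial positions are deterministic, with empirical measure $\nu^N=\frac1N\sum_i\delta_{x_{0,i}^N}$, and $\nu\in\PP_1(\R^d)$ is given. The first hypothesis is in force in the rest of the paper.

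\begin{hypothesis}[Interaction]\label{h:F}
The map $F\colon\R^d\times\PP_1(\R^d)\to\R^d$ is continuous and, for some $A\ge0$,
\[
|F(x,\rho)|\le A\Big(1+|x|+\int_{\R^d}|y|\d\rho(y)\Big).
\]
\end{hypothesis}

\begin{hypothesis}[Initial data, upper bound]\label{h:up}
$W_1(\nu^N,\nu)\to0$ and $\sup_N\int|x|^2\d\nu^N<\infty$.
\end{hypothesis}

\begin{hypothesis}[Initial data, lower bound]\label{h:low}
$\nu\in\PP_2(\R^d)$ and $W_2(\nu^N,\nu)\to0$.
\end{hypothesis}

Since the drift has linear growth, \eqref{eq:sde} has a weak solution \cite[Prop.~5.3.6]{KS}. Its law, unique by \eqref{eq:girsanov}, is denoted by $\P=\P^{N,\eps}$. For $(\mu,J)\in\cX$ and $\lambda\ge0$ put
\begin{equation}\label{eq:S}
\begin{split}
\Lambda(\mu,\eta)&=\int_Q\Big(\eta(t,x)\cdot F(x,\mu_t)+\frac12|\eta(t,x)|^2\Big)\d\tilde\mu,\\
S_\lambda(\mu,J)&=\sup_{\eta\in\cD}\big\{J(\eta)-\Lambda(\mu,\eta)-\lambda\|\eta\|^2\big\}.
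\end{split}
\end{equation}
The expression in braces is continuous in $\eta\in H$, so the supremum may be taken over $H$ or over any dense subset. The rate functional is
\[
I(\mu,J)=\begin{cases}S_0(\mu,J)&\text{if }(\mu,J)\in\cE\text{ and }\mu_0=\nu,\\+\infty&\text{otherwise.}\end{cases}
\]
Set $\cX_l=\{(\mu,J)\in\cX:\int|x|^2\d\mu_0\le l\}$, a closed set. Limits in $(N,\eps)$ are taken as $N\to\infty$ and $\eps\to0$, with no relation between the two.

\begin{theorem}[LDP]\label{t:main}
Assume Hypothesis~\ref{h:F}.
\begin{itemize}
\item[(i)] For every $l$, the functional $I$ has compact sublevels in $\cX_l$. If $I(\mu,J)<\infty$, there is $h\in L^2(\tilde\mu;\R^d)$ such that
\[
J=\big(F(\cdot,\mu_t)+h\big)\tilde\mu,\qquad I(\mu,J)=\frac12\int_Q|h|^2\d\tilde\mu ,
\]
and $\mu$ is a distributional solution of $\partial_t\mu_t+\dive\big((F(\cdot,\mu_t)+h)\mu_t\big)=0$ with $\mu_0=\nu$.
\item[(ii)] Under Hypothesis~\ref{h:up}, for every closed $\mathsf C\subset\cX$,
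\[
\limsup_{N,\eps}\frac\eps N\log\P\big((\muN,\JN)\in\mathsf C\big)\le-\inf_{\mathsf C}I .
\]
\item[(iii)] Under Hypothesis~\ref{h:low}, for every open $\mathsf O\subset\cX$,
\[
\liminf_{N,\eps}\frac\eps N\log\P\big((\muN,\JN)\in\mathsf O\big)\ge-\inf_{\mathsf O}I .
\]
\end{itemize}
\end{theorem}

The proof is completed in Section~\ref{s:end}.

\begin{remark}
Theorem~\ref{t:main} contains \cite[Thm.~3.7]{Orr}. The assumptions in (i) and (ii) are the same. In (iii), \cite{Orr} requires a Lipschitz $F$, which satisfies Hypothesis~\ref{h:F}, and initial measures supported in a fixed compact set and converging in $W_1$, which satisfy Hypothesis~\ref{h:low}. The statements for the weak topology of $H^*$ follow from ours: weakly open or closed sets are open or closed in norm, and norm compact sets are weakly compact. The formula for $J$ in (i) is that of \cite[Lem.~4.10]{Orr}; the term $F$ is omitted from it in the statement of \cite[Thm.~3.7]{Orr}.
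\end{remark}

\begin{remark}
One may prefer test fields that do not vanish at $t=0,T$. The theorem and its proof are unchanged if $\cD=C_c^\infty([0,T]\times\R^d;\R^d)$ is used throughout, in which case $H$ is the whole space $H^{s_1}((0,T);H^{s_2})$.
\end{remark}

\section{Large deviations upper bound}\label{s:upper}

We begin with the inequality announced in the Introduction.

\begin{proposition}\label{p:mix}
For all $N$ and $\eps>0$,
\[
\E\exp\Big(\frac N\eps S_\eps(\muN,\JN)\Big)\le e^{C(N+1/\eps)} .
\]
\end{proposition}

\begin{proof}
For $n\ge1$ define a random vector $m\in\R^n$, a random positive semidefinite $n\times n$ matrix $G$ and a quadratic function on $\R^n$ by
\[
m_k=M(e_k),\qquad G_{jk}=\int_Qe_j\cdot e_k\d\tmuN,\qquad q_n(\theta)=m\cdot\theta-\frac12\theta\cdot G\theta-\frac\eps2|\theta|^2 .
\]
Insert $\eta=\sum_{k\le n}\theta_ke_k$ in \eqref{eq:S}. By \eqref{eq:dec} the terms containing $F$ cancel, and $R(\eta)\le\frac\eps2\|\eta\|^2+C\eps$. Therefore
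\begin{equation}\label{eq:Sq}
S_\eps(\muN,\JN)\le C\eps+\sup_n\,\max_{\R^n} q_n .
\end{equation}
For fixed $\theta$, the variable $\frac N\eps m\cdot\theta$ is the final value of a martingale with quadratic variation $\frac N\eps\theta\cdot G\theta$. Its stochastic exponential has mean at most one, that is,
\[
\E\,e^{\frac N\eps q_n(\theta)}\le e^{-N|\theta|^2/2}.
\]
Integrate both sides over $\theta\in\R^n$. The Hessian of $\frac N\eps q_n$ is $-N(\Id+G/\eps)$, so, after division by $(2\pi/N)^{n/2}$,
\[
\E\Big[\det(\Id+G/\eps)^{-1/2}\,e^{\frac N\eps\max q_n}\Big]\le1 .
\]
By \eqref{eq:trace}, $\det(\Id+G/\eps)\le e^{\tr G/\eps}\le e^{C/\eps}$ with $C$ independent of $n$. Hence $\E\,e^{\frac N\eps\max q_n}\le e^{C/\eps}$. Since $\max q_n$ increases with $n$, monotone convergence and \eqref{eq:Sq} give the claim.
\end{proof}

\subsection{Compactness}

The next two lemmas do not involve the particle system. For $r\ge0$, let $\cK_r$ be the set of $\mu\in\cC$ which are the time marginals of some continuous process $X$ satisfying
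\begin{equation}\label{eq:Kr}
X_t=X_0+\int_0^tF(X_s,\mu_s)\d s+w_t,\qquad\E\big(|X_0|^2+|w|_{1/4}^2\big)\le r .
\end{equation}
The probability space is arbitrary, and nothing else is asked of $w$.

\begin{lemma}\label{l:gronwall}
If \eqref{eq:Kr} holds, then $\E\|X\|_\infty^2\le C(1+r)$. The set $\cK_r$ is relatively compact in $\cC$.
\end{lemma}

\begin{proof}
With $\zeta=1+|X_0|+|w|_{1/4}$ we have $|X_t|\le C\zeta+A\int_0^t(|X_s|+\E|X_s|)\d s$. The function $\E|X_t|$ is continuous because $\mu\in\cC$. Gronwall's lemma, applied first to the expectations and then to each path, gives $\|X\|_\infty\le C(\zeta+\E\zeta)$. Going back to \eqref{eq:Kr}, we get a bound of the same form for $|X|_{1/4}$. Thus
\[
\int|x|^2\d\mu_t\le\E\|X\|_\infty^2\le C(1+r),\qquad W_1(\mu_t,\mu_s)\le\E|X_t-X_s|\le C\sqrt{1+r}\,|t-s|^{1/4},
\]
and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\begin{lemma}\label{l:closure}
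Let $(\mu^n,J^n)\in\cX$ satisfy $\mu^n\in\cK_r$ and $S_{\lambda_n}(\mu^n,J^n)\le a<\infty$, where $0\le\lambda_n\to0$. Then a subsequence converges in $\cX$ to a pair with $S_0(\mu,J)\le a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:gronwall} we may assume $\mu^n\to\mu$. We first observe that
\begin{equation}\label{eq:contL}
\Lambda(\mu^n,\eta_n)\to\Lambda(\mu,\eta)\qquad\text{whenever }\eta_n\rightharpoonup\eta\text{ weakly in }H .
\end{equation}
Indeed, fix $t$. By \eqref{eq:sob} the fields $\eta_n(t,\cdot)$ converge pointwise and are uniformly bounded and Lipschitz. So the integrands in \eqref{eq:S} converge locally uniformly in $x$, and they are bounded by $C(1+|x|)$, uniformly in $n$ and $t$. As $W_1(\mu_t^n,\mu_t)\to0$, the integrals in $x$ converge. Dominated convergence in $t$ gives \eqref{eq:contL}.

By assumption,
\begin{equation}\label{eq:ineq}
J^n(\eta)\le a+\Lambda(\mu^n,\eta)+\lambda_n\|\eta\|^2\qquad\text{for all }\eta\in H .
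\end{equation}
Taking $\|\eta\|\le1$ shows that $(J^n)$ is bounded, so $J^n\rightharpoonup J$ along a subsequence. Passing to the limit for fixed $\eta$ yields $S_0(\mu,J)\le a$. Finally, given $k>0$, let $\eta_n\in H$ be the Riesz representative of $k(J^n-J)$. Then $\eta_n\rightharpoonup0$, and by \eqref{eq:contL} and \eqref{eq:ineq}
\[
k\|J^n-J\|^2=J^n(\eta_n)-J(\eta_n)\le a+o(1).
\]
Since $k$ is arbitrary, $J^n\to J$ in norm.
\end{proof}

\begin{proposition}\label{p:upper}
Assume Hypothesis~\ref{h:up}. Let $\mathsf C\subset\cX$ be closed and $0\le a<\inf_{\mathsf C}I$. For $N$ large and $\eps$ small enough,
\[
\P\big((\muN,\JN)\in\mathsf C\big)\le\big(e^{C(N+1/\eps)}+2^N\big)\,e^{-aN/\eps}.
\]
\end{proposition}

\begin{proof}
Consider the event
\[
\Omega_{N,\eps}=\Big\{S_\eps(\muN,\JN)\le a,\quad\frac{c\,\eps}N\sum_{i=1}^N|B_i|_{1/4}^2\le a\Big\}.
\]
By Markov's inequality, Proposition~\ref{p:mix} and \eqref{eq:fernique}, the probability of its complement satisfies the stated bound. For a fixed outcome in $\Omega_{N,\eps}$, take $X=x_\iota$ and $w=\sqrt\eps B_\iota$ in \eqref{eq:Kr}, with $\iota$ uniform on $\{1,\dots,N\}$. This shows that $\muN\in\cK_r$ for $r=\sup_N\int|x|^2\d\nu^N+a/c$.

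Suppose that $\Omega_{N,\eps}\cap\{(\muN,\JN)\in\mathsf C\}$ has positive probability along a sequence $N_n\to\infty$, $\eps_n\to0$. Choosing one outcome for each $n$, we find points $(\mu^n,J^n)\in\mathsf C\cap\cE$ with $\mu^n\in\cK_r$, $\mu_0^n=\nu^{N_n}$ and $S_{\eps_n}(\mu^n,J^n)\le a$. Lemma~\ref{l:closure} then produces a point of $\mathsf C\cap\cE$ with $\mu_0=\nu$ and $S_0\le a$. This contradicts $a<\inf_{\mathsf C}I$.
\end{proof}

\subsection{Goodness of the rate functional}

\begin{lemma}\label{l:rep}
Let $(\mu,J)\in\cE$ and $a=S_0(\mu,J)<\infty$. Then $J=(F(\cdot,\mu_t)+h)\tilde\mu$ for some $h\in L^2(\tilde\mu;\R^d)$ with $\frac12\int_Q|h|^2\d\tilde\mu=a$, and there is a process $Y$ with marginals $\mu_t$ such that
\begin{equation}\label{eq:Y}
\dot Y_t=F(Y_t,\mu_t)+h(t,Y_t),\qquad J(\eta)=\E\int_0^T\eta(t,Y_t)\cdot\dot Y_t\d t\quad(\eta\in H).
\end{equation}
If moreover $(\mu,J)\in\cX_l$, then $\mu\in\cK_{l+2a\sqrt T}$ and $\E\|Y\|_V^2<\infty$.
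\end{lemma}

\begin{proof}
The linear form $\ell(\eta)=J(\eta)-\int_Q\eta\cdot F\d\tilde\mu$ satisfies $\ell(\eta)\le a+\frac12\|\eta\|_{L^2(\tilde\mu)}^2$. It is therefore bounded for the norm of $L^2(\tilde\mu;\R^d)$, in which $\cD$ is dense. If $h$ represents $\ell$, completing the square in \eqref{eq:S} gives $a=\frac12\|h\|_{L^2(\tilde\mu)}^2$. Since $F+h\in L^1(\tilde\mu;\R^d)$, Theorem~\ref{t:sup} provides $Y$.

For $w_t=\int_0^th(s,Y_s)\d s$, the Cauchy--Schwarz inequality gives $\E|w|_{1/4}^2\le2a\sqrt T$. So on $\cX_l$ the process $Y$ satisfies \eqref{eq:Kr} with $r=l+2a\sqrt T$. Then $\E\|Y\|_\infty^2<\infty$ by Lemma~\ref{l:gronwall}, and $\E\|Y\|_V^2<\infty$ by \eqref{eq:Y}.
\end{proof}

\begin{lemma}\label{l:good}
For all $a,l\ge0$, the set $\{S_0\le a\}\cap\cE\cap\cX_l$ is compact.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:rep}, Lemma~\ref{l:closure} with $\lambda_n=0$ applies to any sequence in this set, and $\cE\cap\cX_l$ is closed.
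\end{proof}

\section{Large deviations lower bound}\label{s:lower}

In this section Hypothesis~\ref{h:low} holds and $(\mu,J)$ is a fixed pair with $I(\mu,J)<\infty$. Let $h$ and $Y$ be as in Lemma~\ref{l:rep}. Since $\nu\in\PP_2(\R^d)$, the law $\pi$ of $Y$ belongs to $\PP_2(V)$. We first assign a deterministic path to each particle.

\begin{lemma}\label{l:paths}
For each $N$ there are $z_1,\dots,z_N\in V$, depending on $N$, such that $z_i(0)=x_{0,i}^N$ and $\frac1N\sum_i\delta_{z_i}\to\pi$ in $\PP_2(V)$.
\end{lemma}

\begin{proof}
Fix a realization $y_1,y_2,\dots$ of an i.i.d.\ sample from $\pi$ for which $\frac1N\sum_{i\le N}\delta_{y_i}\to\pi$ in $W_2$. Both $\frac1N\sum_{i\le N}\delta_{y_i(0)}$ and $\nu^N$ tend to $\nu$ in $W_2$. Hence, for each $N$, we can reorder $y_1,\dots,y_N$ so that $\frac1N\sum_i|y_i(0)-x_{0,i}^N|^2\to0$. Take $z_i=y_i-y_i(0)+x_{0,i}^N$; then $\frac1N\sum_i\|z_i-y_i\|_V^2\to0$.
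\end{proof}

Let $(x_1,\dots,x_N)$ be the canonical process on $C([0,T];(\R^d)^N)$, and define $\beta_i$ and $u_i$ by
\[
x_i=z_i+\sqrt\eps\,\beta_i,\qquad u_i(t)=\dot z_i(t)-F\big(x_i(t),\muN_t\big).
\]
Let $\Q=\Q^{N,\eps}$ be the law under which the $\beta_i$ are independent Brownian motions. Under $\P$ we have $\mathrm{d}\beta_i=-\eps^{-1/2}u_i\d t+\mathrm{d}B_i$. By \eqref{eq:girsanov} the two laws are equivalent, and
\begin{equation}\label{eq:density}
\frac\eps N\log\frac{\mathrm{d}\P}{\mathrm{d}\Q}=-\frac{\sqrt\eps}N\sum_{i=1}^N\int_0^Tu_i\cdot\mathrm{d}\beta_i-\frac12U^2,\qquad U=\Big(\frac1N\sum_{i=1}^N\int_0^T|u_i|^2\d t\Big)^{1/2}.
\end{equation}
Stochastic integrals are limits in probability of Riemann sums, so $\JN$ is the same function of the paths under $\P$ and under $\Q$.

\begin{proposition}\label{p:lln}
In $\Q$-probability, $(\muN,\JN)\to(\mu,J)$ in $\cX$ and $\frac\eps N\log\frac{\mathrm{d}\P}{\mathrm{d}\Q}\to-I(\mu,J)$.
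\end{proposition}

\begin{proof}
By Lemma~\ref{l:paths}, on an auxiliary probability space we can couple $Y$ with a uniform label $\iota\in\{1,\dots,N\}$ so that $\langle\|z_\iota-Y\|_V^2\rangle\to0$. Here $\langle\cdot\rangle$ denotes the average over $(\iota,Y)$ alone. On the product with $\Q$ set $X=x_\iota$. Then
\begin{equation}\label{eq:close}
\E_\Q\Big\langle\|X-Y\|_\infty^2+\int_0^T|\dot z_\iota-\dot Y|^2\d t\Big\rangle\le C\big\langle\|z_\iota-Y\|_V^2\big\rangle+C\eps\longrightarrow0 .
\end{equation}

\emph{The measure.} For fixed paths $x_i$, the pair $(X_t,Y_t)$ is a coupling of $\muN_t$ and $\mu_t$. Hence
\[
D:=\sup_tW_1(\muN_t,\mu_t)\le\big\langle\|X-Y\|_\infty\big\rangle\longrightarrow0\qquad\text{in }L^2(\Q).
\]

\emph{The current.} Apply Lemma~\ref{l:current} under $\Q$, with $b_i=\dot z_i$. The drift term in \eqref{eq:dec} is $\langle\int_0^T\eta(t,X)\cdot\dot z_\iota\d t\rangle$. Comparing it with \eqref{eq:Y} and using \eqref{eq:sob},
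\[
\|\JN-J\|\le C\Big\langle\int_0^T\big(|\dot z_\iota-\dot Y|+|X-Y|\,|\dot Y|\big)\d t\Big\rangle+\|M\|+\|R\| .
\]
This tends to $0$ in $L^1(\Q)$, by \eqref{eq:dec}, \eqref{eq:close} and the Cauchy--Schwarz inequality.

\emph{The density.} Let $\Delta=|F(X_t,\muN_t)-F(Y_t,\mu_t)|^2$, and regard $t$ as one more independent variable, uniform on $[0,T]$. The law of $(t,Y)$ does not depend on $(N,\eps)$, while $\|X-Y\|_\infty$ and $D$ tend to $0$ in $L^2$. As $F$ is continuous, $\Delta\to0$ in probability by the continuous mapping theorem. Moreover
\[
\Delta\le C\big(1+\|Y\|_\infty^2+\|X-Y\|_\infty^2+D^2\big),
\]
so $\Delta$ is uniformly integrable along any sequence $(N,\eps)\to(\infty,0)$, and its mean tends to $0$. Now $2I(\mu,J)=\langle\int_0^T|h(t,Y_t)|^2\d t\rangle$ with $h(t,Y_t)=\dot Y_t-F(Y_t,\mu_t)$. The triangle inequality in $L^2$ and \eqref{eq:close} give
\[
\E_\Q\Big(U-\sqrt{2I(\mu,J)}\Big)^2\le\E_\Q\Big\langle\int_0^T|u_\iota-h(t,Y_t)|^2\d t\Big\rangle\le2\,\E_\Q\Big\langle\int_0^T\big(|\dot z_\iota-\dot Y|^2+\Delta\big)\d t\Big\rangle\longrightarrow0 .
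\]
Finally, the stochastic integral term in \eqref{eq:density} has second moment $\frac\eps N\E_\Q U^2$, which tends to $0$.
\end{proof}

\subsection{Proof of the main result}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since the condition $\mu_0=\nu$ is closed, (i) is contained in Lemmas~\ref{l:rep} and~\ref{l:good}.

In (ii) there is nothing to prove if $\inf_{\mathsf C}I=0$. Otherwise, since $\frac\eps N(N+\frac1\eps)\to0$, Proposition~\ref{p:upper} bounds the upper limit by $-a$ for every $0\le a<\inf_{\mathsf C}I$.

For (iii), take $(\mu,J)\in\mathsf O$ with $I(\mu,J)<\infty$ and $\delta>0$. By Proposition~\ref{p:lln} the event
\[
\Gamma=\Big\{(\muN,\JN)\in\mathsf O,\quad\frac\eps N\log\frac{\mathrm{d}\P}{\mathrm{d}\Q}\ge-I(\mu,J)-\delta\Big\}
\]
satisfies $\Q(\Gamma)\to1$. Since $\P(\Gamma)\ge e^{-\frac N\eps(I(\mu,J)+\delta)}\Q(\Gamma)$, the lower limit is at least $-I(\mu,J)-\delta$. Let $\delta\downarrow0$ and optimize over $(\mu,J)\in\mathsf O$.
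\end{proof}

\section{Appendix}

For completeness we recall the classical proof of the superposition principle, following \cite[Sec.~8.1--8.2]{AGS} and \cite[Sec.~3]{AC}.

\begin{proof}[Proof of Theorem~\ref{t:sup}]
\emph{Step 1: smoothing.} For $\delta\in(0,1]$ let $\rho$ be the centred Gaussian density with covariance $\delta\,\Id$, and put $m_t=\mu_t*\rho$ and $v^\delta_t=((v_t\mu_t)*\rho)/m_t$. Then $m$ is positive and continuous, and $\partial_tm+\dive(v^\delta m)=0$. The field $v^\delta$ is smooth in $x$, and on each compact set it is bounded, as is each spatial derivative, by an integrable function of $t$. Since $v^\delta_t(x)$ is an average of $v_t$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int_Q\Theta(|v^\delta-g|)\,m\d x\d t\le\int_Q\int_{\R^d}\Theta\big(|v(t,x)-g(t,x+y)|\big)\rho(y)\d y\d\tilde\mu
\end{equation}
for every convex nondecreasing $\Theta\ge0$ and every bounded continuous field $g$.

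\emph{Step 2: characteristics.} Let $\Phi_t$ be the maximal flow of $v^\delta$, and let $O_t$ be the open set of points whose trajectory exists up to time $t$. Liouville's formula gives $m_t(\Phi_t)\det D\Phi_t=m_0$ on $O_t$, so $(\Phi_t)_\sharp(m_0\mathbf 1_{O_t})\le m_t$. The mean length of the trajectories under $m_0$ is thus at most $\int_Q|v^\delta|m\d x\d t\le\int_Q|v|\d\tilde\mu<\infty$. Therefore almost every trajectory stays bounded and exists on $[0,T]$. Comparing masses, $(\Phi_t)_\sharp m_0=m_t$. Starting the flow from a point with law $m_0$, we obtain a process $Y^\delta$ with marginals $m_t$ and $\dot Y^\delta=v^\delta(t,Y^\delta)$.

\emph{Step 3: the limit.} By the de la Vall\'ee Poussin criterion, $\int_Q\Theta(|v|)\d\tilde\mu<\infty$ for some superlinear $\Theta$ as above. By \eqref{eq:jensen} with $g=0$, the expectation of $|Y_0^\delta|+\int_0^T\Theta(|\dot Y^\delta|)\d t$ is bounded in $\delta$. So the laws of $Y^\delta$ are tight in $C([0,T];\R^d)$. Let $Y$ be a limit in law along a sequence $\delta\to0$; its marginals are $\mu_t$. For bounded continuous $g$, the functional
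\[
\Psi_g(w)=\sup_t\Big|w_t-w_0-\int_0^tg(s,w_s)\d s\Big|
\]
is continuous and nonnegative. By \eqref{eq:jensen},
\[
\E\Psi_g(Y)\le\liminf_{\delta}\E\Psi_g(Y^\delta)\le\liminf_\delta\int_Q|v^\delta-g|\,m\d x\d t\le\int_Q|v-g|\d\tilde\mu .
\]
Consequently $\E\Psi_v(Y)\le2\int_Q|v-g|\d\tilde\mu$. Letting $g\to v$ in $L^1(\tilde\mu;\R^d)$, we obtain $\Psi_v(Y)=0$ almost surely.
\end{proof}

\end{document}
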